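\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\Fs}{F_{\star}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short way past the broken tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the Tur\'an problem of Erd\H{o}s and S\'os for uniformly dense hypergraphs. Chen and Sch\"ulke showed that the $3$-graph with edges $123$, $124$, $134$, $125$, $345$ has uniform Tur\'an density $1/4$. We give a short proof that starts from the definition. It avoids the hypergraph regularity and counting lemmas and the palette theorem, and it reproves the corresponding result for $K_4^{(3)-}$. Apart from elementary probability, it relies only on Ramsey's theorem.
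\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's problem~\cite{T} asks how many edges a hypergraph can have if it contains no copy of a given hypergraph $F$. For $3$-uniform hypergraphs, or $3$-graphs, the best known constructions tend to have large independent sets. Erd\H{o}s and S\'os~\cite{ES} asked what happens when the edges have to be spread out. A $3$-graph $H$ on $n$ vertices is \emph{uniformly $(d,\eta)$-dense} if each $U\subseteq V(H)$ spans at least $d\binom{|U|}{3}-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $F$-free uniformly $(d,\eta)$-dense $3$-graphs exist for every $\eta>0$.

The broken tetrahedron $K_4^{(3)-}=\{123,124,134\}$ has uniform Tur\'an density $1/4$. This was proved by Glebov, Kr\'al', and Volec~\cite{GKV} with flag algebras, and by Reiher, R\"odl, and Schacht~\cite{RRS} with the hypergraph regularity method. The value $\piu(K_4^{(3)})=1/2$ was recently established by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} and by Buci\'c~\cite{B}. For background, see Reiher's survey~\cite{R}.

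This note concerns the $3$-graph
\[
\Fs=\{123,\,124,\,134,\,125,\,345\}
\]
and the following result of Chen and Sch\"ulke~\cite{CS}.

\begin{theorem}\label{thm:main}
The uniform Tur\'an density of $\Fs$ equals $1/4$.
\end{theorem}

The earlier proofs known to us all begin by passing to \emph{reduced hypergraphs} by means of the hypergraph regularity and counting lemmas. In that setting, Chen and Sch\"ulke construct many compatible families of triangles, and Li, Lin, Wang, and Zhou~\cite{LLWZ} extend the result to a large class of $3$-graphs. Lamaison~\cite{L} reduced the problem further, from reduced hypergraphs to palettes, by a selection process that alternates many rounds of sampling with Ramsey's theorem. His palette theorem gives a quick proof for $K_4^{(3)-}$, and Lin, Wang, Zhou, and Zhou~\cite{LWZZ} used it to derive Theorem~\ref{thm:main} from an extremal result on digraphs. That last deduction is short, but it rests on both reductions. The proof given here does without the second reduction and obtains the first by elementary means.

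\subsection*{Our approach}
In Section~\ref{sec:main} we find $\Fs$ in any large reduced hypergraph of density above $1/4$. The argument consists of an inequality for one bipartite graph, one application of Ramsey's theorem, and a greedy choice. The sum of squared degrees and the degree threshold in Lemma~\ref{lem:bip} come from~\cite{RRS}. The codegree cut-off and the final pigeonhole step over many `rows' come from~\cite{CS}. The saving is due to the order in which we place the vertices of $\Fs$: we use $1,5,3,4,2$, whereas~\cite{CS} uses $1,2,5,4,3$. With our order it suffices to select a single vertex in each row, and no triangles have to be counted or matched up.

A reader who accepts the standard reduction, as the earlier proofs do, can stop after Section~\ref{sec:main}. In Section~\ref{sec:red} we prove the part of the reduction that we use, by applying one resampling lemma twice. This lemma is a weak regularity statement, proved by the energy increment of Frieze and Kannan~\cite{FK}. Regularising hypergraphs level by level in such a way is not new; see Ishigami~\cite{I} and Zhao~\cite{Z}. We have not seen it used for the present reduction.

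\section{Preliminaries}\label{sec:prelim}

We write $I^{(k)}$ for the set of $k$-element subsets of $I$, and $ijk$ for $\{i,j,k\}$. The \emph{density} of a subset $Y$ of a finite set $P$ is $|Y|/|P|$. We use Ramsey's theorem in the following form: for all $c$ and $m$ there is an $M$ such that every $c$-colouring of $[M]^{(3)}$ is constant on $I^{(3)}$ for some $I\in[M]^{(m)}$. The next two definitions follow~\cite{R}.

\begin{dfn}
A \emph{reduced hypergraph} $\cA$ with index set $I$ consists of disjoint, finite, non-empty \emph{vertex classes} $\cP^{ij}$, for $ij\in I^{(2)}$, and of $3$-partite $3$-graphs $\cA^{ijk}$ with classes $\cP^{ij},\cP^{ik},\cP^{jk}$, for $ijk\in I^{(3)}$. The latter are its \emph{constituents}. We call $\cA$ \emph{$d$-dense} if each $\cA^{ijk}$ has at least $d|\cP^{ij}||\cP^{ik}||\cP^{jk}|$ edges.
\end{dfn}

Any two vertices of $\Fs$ lie in a common edge, and the same holds for $K_4^{(3)-}$. For such $3$-graphs, the notion of an embedding reads as follows.

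\begin{dfn}
A \emph{reduced map} from $F$ to $\cA$ consists of an injection $\lambda\colon V(F)\to I$ and vertices $\varphi(ab)\in\cP^{\lambda(a)\lambda(b)}$, for $ab\in V(F)^{(2)}$, such that $\varphi(ab)\varphi(ac)\varphi(bc)$ is an edge of $\cA^{\lambda(a)\lambda(b)\lambda(c)}$ for every edge $abc$ of $F$. If there is no such map, $\cA$ is \emph{$F$-free}.
\end{dfn}

The following is a special case of the reduction of Reiher, R\"odl, and Schacht, as formulated in~\cite[Theorem~3.3]{R}. We prove it in Section~\ref{sec:red}.

\begin{theorem}\label{thm:red}
If $0<d<\piu(\Fs)$, then for every $m$ there is a $d$-dense $\Fs$-free reduced hypergraph with $m$ indices.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $t$ is a positive integer and $\delta=1/t$. We begin with the inequality that produces the constant $1/4$.

\begin{lemma}\label{lem:bip}
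Consider a bipartite graph with classes $P$ and $P'$, and for $z\in P'$ let $d(z)$ be the density of its neighbourhood in $P$. If $\EE_{z\in P'}\,d(z)^2>\frac14+4\delta$, then there is an $\alpha\in\{\delta,2\delta,\dots,1\}$ with the following properties.
\begin{enumerate}
\item[(i)] At least $\delta|P'|$ vertices $z\in P'$ satisfy $d(z)\ge\alpha$.
\item[(ii)] If $Y\subseteq P$ and $Z\subseteq P'$ have density at least $\alpha$, then at least $\delta|P'|$ vertices of $Z$ have a neighbour in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the largest multiple of $\delta$ satisfying (i), and put $f(z)=\min\{d(z),\alpha\}$. Fewer than $\delta|P'|$ vertices have $d(z)\ge\alpha+\delta$, and all others satisfy $d(z)^2\le f(z)^2+2\delta$. Hence
\[
\EE f^2\ge \EE d^2-3\delta>\tfrac14+\delta ,
\]
and in particular $\alpha>1/2$. If (ii) fails, then more than $(\alpha-\delta)|P'|$ vertices of $P'$ have no neighbour in $Y$. For these we have $f(z)\le1-\alpha$, and so $f(z)^2\le\alpha^2-(2\alpha-1)$. This gives the contradiction
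\[
\EE f^2\le\alpha^2-(\alpha-\delta)(2\alpha-1)\le\alpha(1-\alpha)+\delta\le\tfrac14+\delta. \qedhere
\]
\end{proof}

The second lemma is the usual greedy argument of Ramsey theory.

\begin{lemma}\label{lem:greedy}
Let $I$ be a finite set of at least $(2t)^\ell$ integers, and let $P_i$, for $i\in I$, be finite non-empty sets. For all $i<j$ in $I$, let $S_{ij}\subseteq P_i$ have density at least $\delta$. Then there are $J\in I^{(\ell)}$ and $x_i\in P_i$, for $i\in J$, such that $x_i\in S_{ij}$ for all $i<j$ in $J$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial. For $\ell\ge1$, let $i=\min I$. By averaging, some $x_i\in P_i$ lies in $S_{ij}$ for at least $\delta(|I|-1)\ge(2t)^{\ell-1}$ indices $j$. Apply induction to these indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound we recall a construction of Erd\H{o}s and Hajnal~\cite{EH}. Let $H$ consist of the cyclic triangles of a random tournament on $n$ vertices. Among any three further vertices, two are both in-neighbours or both out-neighbours of a given vertex $v$, and these two do not form an edge with $v$. So $H$ contains no $K_4^{(3)-}$ and hence no $\Fs$. Each triple is an edge with probability $1/4$, and reversing an arc affects fewer than $n$ triples. By the bounded differences inequality, $H$ fails to be uniformly $(1/4,\eta)$-dense with probability at most $2^ne^{-4\eta^2n^2}=o(1)$. Thus $\piu(\Fs)\ge1/4$.

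For the upper bound, let $\eps>0$, fix $t>6/\eps$, and put $m=(2t)^{t+3}+1$. By Theorem~\ref{thm:red}, it suffices to find a reduced map from $\Fs$ to any $(\frac14+\eps)$-dense reduced hypergraph $\cA$ with index set $[M]$, where $M$ is large in terms of $t$.

Call two vertices from different classes of a constituent \emph{linked} if the vertices that complete them to an edge form a set of density at least $\delta$ in the third class. For $i<j<k$ and $z\in\cP^{ik}$, let $N^{ij}(z)\subseteq\cP^{ij}$ and $N^{jk}(z)\subseteq\cP^{jk}$ be the sets of vertices linked to $z$, and let $d^{ij}(z)$ and $d^{jk}(z)$ be their densities. At most $2\delta|\cP^{ij}||\cP^{ik}||\cP^{jk}|$ edges of $\cA^{ijk}$ have their vertex in $\cP^{ik}$ not linked to both of the others. Therefore
\[
\tfrac14+4\delta<\tfrac14+\eps-2\delta\le \EE_z\, d^{ij}(z)d^{jk}(z)\le\tfrac12\bigl(\EE_z\,d^{ij}(z)^2+\EE_z\,d^{jk}(z)^2\bigr).
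\]
So Lemma~\ref{lem:bip} applies to the graph of linked pairs with $P'=\cP^{ik}$ and with $P=\cP^{ij}$ or $P=\cP^{jk}$. Colour $ijk$ by an alternative that applies, together with the resulting $\alpha$. There are $2t$ colours, so Ramsey's theorem gives a monochromatic set of $m$ indices, which we rename $[m]$ in their order. Reversing the order swaps the two alternatives. We may thus assume that, for a single $\alpha>0$,
\begin{equation}\label{eq:hom}
\text{(i) and (ii) hold with $P=\cP^{ij}$ and $P'=\cP^{ik}$ for all $i<j<k$ in $[m]$.}
\end{equation}

By (i), we can apply Lemma~\ref{lem:greedy} with $I=[m-1]$, $P_i=\cP^{im}$, and $S_{ij}=\{x\in\cP^{im}: d^{ij}(x)\ge\alpha\}$. We obtain a set $J\subseteq[m-1]$ of size $t+3$ and vertices $x_i\in\cP^{im}$ with
\begin{equation}\label{eq:rows}
d^{ij}(x_i)\ge\alpha\qquad\text{for all $i<j$ in $J$.}
\end{equation}

Now let $j<k$ be the two largest elements of $J$. For each of the other $t+1$ elements $r\in J$, property (ii) and~\eqref{eq:rows} provide linked vertices
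\[
y_r\in N^{rj}(x_r)\qquad\text{and}\qquad z_r\in N^{rk}(x_r).
\]
The vertices completing $y_rz_r$ to an edge form a set of density at least $1/t$ in $\cP^{jk}$. Two of these $t+1$ sets intersect, so there are $r<r'$ and $u\in\cP^{jk}$ such that $y_rz_ru$ and $y_{r'}z_{r'}u$ are edges. By~\eqref{eq:rows} we can also pick some $w\in N^{rr'}(x_r)$.

Let $\lambda$ send $1,2,3,4,5$ to $r,m,j,k,r'$, respectively, and define $\varphi$ on seven pairs by
\[
\begin{array}{c|ccccccc}
ab&12&13&14&15&34&35&45\\ \hline
\varphi(ab)&x_r&y_r&z_r&w&u&y_{r'}&z_{r'}
\end{array}
\]
The edges $134$ and $345$ of $\Fs$ are then mapped to edges. As $x_r$ is linked to $y_r$, $z_r$, and $w$, we can choose $\varphi(23)$, $\varphi(24)$, and $\varphi(25)$ so that $123$, $124$, and $125$ are mapped to edges as well. This is the desired reduced map.
\end{proof}

\begin{remark}
The same lemmas give the second result of~\cite{CS}, their Theorem~1.2: if $M$ is large, there is a reduced map from $K_4^{(3)-}$ to $\cA$ for which $\varphi(34)$ also lies in an edge of $\cA^{\lambda(2)\lambda(3)\lambda(4)}$.

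Indeed, increase $m$ so that~\eqref{eq:rows} holds with $|J|>(2t)^{t+1}$, and let $j=\max J$. For $r<r'<j$ in $J$, let $S_{rr'}\subseteq\cP^{rj}$ consist of the vertices linked both to $x_r$ and to some vertex of $N^{rr'}(x_r)$. By (ii), this set has density at least $\delta$. Lemma~\ref{lem:greedy} gives $t+1$ indices $r$ and vertices $y_r$ with $y_r\in S_{rr'}$ for any two such indices $r<r'$. As before, there are two of them, $r<r'$, and some $u\in\cP^{jm}$ such that $x_ry_ru$ and $x_{r'}y_{r'}u$ are edges. Send $1,2,3,4$ to $r,r',j,m$. Map $13,14,34$ to $y_r,x_r,u$, map $12$ to a vertex of $\cP^{rr'}$ linked to both $x_r$ and $y_r$, and complete these two linked pairs to edges.
\end{remark}

\section{Proof of Theorem~\ref{thm:red}}\label{sec:red}

Let $x_1,\dots,x_M$ be independent, uniformly random elements of a finite set $V$. For $e=\{i_1<\dots<i_k\}\subseteq[M]$, write $x_e=(x_{i_1},\dots,x_{i_k})$. A colouring $\psi$ of $V^{k-1}$ divides $V^k$ into \emph{$\psi$-cells}: two tuples lie in the same cell if, for each of the $k$ positions, deleting that position from both leaves tuples of the same colour. Given $x_1,\dots,x_M$, we \emph{resample} by choosing, independently for each $e\in[M]^{(k)}$, a uniformly random tuple $x_e^*$ from the $\psi$-cell of $x_e$. Let $\Psi$ be the list of all colours $\psi(x_f)$ with $f\in[M]^{(k-1)}$.

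\begin{lemma}\label{lem:resample}
For all $M\ge k\ge2$, $q\ge1$, and $\gamma>0$ there is a $T$ with the following property. For every finite set $V\neq\emptyset$ and every $\chi\colon V^k\to[q]$, there is a $\psi\colon V^{k-1}\to[T]$ such that the probability of any event concerning $\Psi$ and $(\chi(x_e))_{e\in[M]^{(k)}}$ changes by at most $\gamma$ when every $\chi(x_e)$ is replaced by $\chi(x_e^*)$.
\end{lemma}

\begin{proof}
Put $\beta=\gamma/(q2^M)$. For a colouring $\psi$, a colour $a\in[q]$, and $y\in V^k$, let $p^\psi_a(y)$ be the density of $\chi^{-1}(a)$ within the $\psi$-cell of $y$. The \emph{energy} $\sum_a\EE(p_a^\psi)^2$ lies in $[0,1]$. By Pythagoras' theorem, passing to a refinement $\psi'$ raises it by $\sum_a\EE(p_a^{\psi'}-p_a^\psi)^2$.

Start with a constant colouring. As long as the current colouring, with $\ell$ colours say, has a refinement with at most $(q\ell)^{2^M}$ colours that raises the energy by more than $\beta^2$, pass to that refinement. After at most $\beta^{-2}$ steps we reach a colouring $\psi$ with no such refinement. Its number $\ell$ of colours is bounded in terms of $q$, $M$, and $\gamma$.

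Fix an event, and replace the entries $\chi(x_e)$ by $\chi(x_e^*)$ one at a time. In the step for $e$, the probability of the event decreases by
\begin{equation}\label{eq:step}
\sum_{a\in[q]}\EE\bigl[\bigl(\one_{\chi(x_e)=a}-p^\psi_a(x_e)\bigr)Z_a\bigr],
\end{equation}
where $Z_a\in[0,1]$ is the conditional probability of the event, given $x_1,\dots,x_M$, when the entry for $e$ is set to $a$. Since $\Psi$ determines all cells, $Z_a$ is a function of the colours $\psi(x_f)$ and of the colours $\chi(x_{e'})$ with $e'\ne e$.

Condition on all $x_i$ with $i\notin e$. Each of these at most $2^M$ colours ignores some coordinate of $x_e$. It can therefore be written as $g(x_{e\setminus\{i\}})$, where $i\in e$ and $g$ is a colouring of $V^{k-1}$ with at most $q\ell$ colours. One of these colourings $g$ is $\psi$ itself. Their common refinement $\psi'$ has at most $(q\ell)^{2^M}$ colours, and $Z_a$, as a function of $x_e$, is constant on $\psi'$-cells. So the term for $a$ in~\eqref{eq:step} becomes $\EE[(p_a^{\psi'}-p_a^\psi)Z_a]$. By the Cauchy--Schwarz inequality and the choice of $\psi$, this has absolute value at most $\beta$.

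Averaging over the conditioning, each step changes the probability by at most $q\beta$. There are at most $2^M$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Fix $\eps>0$ with $d+3\eps<\piu(\Fs)$. We may assume $m>6/\eps$. Choose in turn $M$ large, $\delta=1/s$ small with $s\in\mathbb N$, and $\gamma$ small. Let $q$ be the bound that Lemma~\ref{lem:resample} gives for $k=3$ and two colours, and let $T$ be the bound it gives for $k=2$ and $q$ colours. Finally, let $H$ be an $\Fs$-free uniformly $(d+3\eps,\eta)$-dense $3$-graph on a set $V$ of $n$ vertices, where $\eta$ and $1/n$ are small in terms of all other constants. Let $h\colon V^3\to\{0,1\}$ be the indicator of the triples that form an edge of $H$.

\smallskip
\emph{Colouring the pairs.}
Applying Lemma~\ref{lem:resample} to $h$ gives $\chi\colon V^2\to[q]$. Call $(a,b,c)\in[q]^3$ \emph{heavy} if the cell
\[
\{(u,v,w)\in V^3:\chi(u,v)=a,\ \chi(u,w)=b,\ \chi(v,w)=c\}
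\]
is non-empty and $h$ has mean at least $\delta$ on it. For an array $\xi=(\xi_{ij})_{i<j}$ of colours, let $G(\xi)$ be the $3$-graph on $[M]$ whose edges are the triples $i<j<k$ with $(\xi_{ij},\xi_{ik},\xi_{jk})$ heavy. For $X=(\chi(x_i,x_j))_{i<j}$ and $e\in[M]^{(3)}$ we claim that
\begin{equation}\label{eq:pairs}
\PP\bigl(h(x_e)=1,\ e\notin G(X)\bigr)\le\delta
\qquad\text{and}\qquad
\PP\bigl(G(X)\text{ contains }\Fs\bigr)\le\gamma s^5 .
\end{equation}
The first bound follows from the definition of heavy. For the second, note that $\{e:h(x_e)=1\}$ never contains $\Fs$: as any two vertices of $\Fs$ lie in an edge, the five $x_i$ involved would be distinct and would span a copy of $\Fs$ in $H$. Hence $\{e:h(x_e^*)=1\}$ contains $\Fs$ with probability at most $\gamma$. But it does so with conditional probability at least $\delta^5$ whenever $G(X)$ contains $\Fs$.

\smallskip
\emph{Colouring the vertices.}
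Applying Lemma~\ref{lem:resample} to $\chi$ gives $\psi\colon V\to[T]$. Let $V_i$ be the colour class of $x_i$, and let $\Psi=(\psi(x_i))_{i\in[M]}$. Given $\Psi$, the $x_i$ are independent and uniform in the sets $V_i$. The resampled array $X^*$ then has independent entries, $X^*_{ij}$ being the colour of a uniformly random pair from $V_i\times V_j$.

For $i,j,k\in[M]$, let $h_{ijk}$ be the mean of $h$ on $V_i\times V_j\times V_k$. For $e\in[M]^{(3)}$, put $\rho_e=\PP(e\in G(X^*)\mid\Psi)$. The event $B$ that $\rho_e<h_e-\eps$ is determined by $\Psi$, so the lemma and~\eqref{eq:pairs} give
\begin{equation}\label{eq:density}
\eps\,\PP(B)\le\EE\bigl[\one_B(h_e-\rho_e)\bigr]=\PP\bigl(B,\ h(x_e)=1\bigr)-\PP\bigl(B,\ e\in G(X^*)\bigr)\le\delta+\gamma .
\end{equation}
They also show that $G(X^*)$ contains $\Fs$ with probability at most $\gamma s^5+\gamma$.

\smallskip
\emph{The reduced hypergraph.}
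For $i<j$ in $[M]$, let $\cP^{ij}$ consist of $s$ new vertices. Given $\Psi$, label each of them independently with the colour of a uniformly random pair from $V_i\times V_j$. For $i<j<k$, let three vertices from $\cP^{ij},\cP^{ik},\cP^{jk}$ form an edge if their labels, in this order, are heavy. This defines a random reduced hypergraph $\cA$. We claim that the following hold simultaneously with positive probability.
\begin{enumerate}
\item[(a)] $\cA$ is $\Fs$-free.
\item[(b)] Every constituent $\cA^e$ has at least $(h_e-2\eps)s^3$ edges.
\item[(c)] Every $V_i$ has at least $\delta n/T$ elements.
\end{enumerate}
For any fixed choice of one vertex from each class, the array $\xi$ of labels is distributed as $X^*$. If (a) fails, then $G(\xi)$ contains $\Fs$ for some such choice. So (a) fails with probability at most $s^{M^2}(\gamma s^5+\gamma)$.

Given $\Psi$, the edge density of $\cA^e$ has mean $\rho_e$. Its variance is at most $3/s=3\delta$, because disjoint triples are independent. By Chebyshev's inequality and~\eqref{eq:density}, property (b) fails with probability at most $M^3\bigl(3\delta/\eps^2+(\delta+\gamma)/\eps\bigr)$.

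Lastly, at most $\delta n$ vertices lie in colour classes of size less than $\delta n/T$, so (c) fails with probability at most $M\delta$. By the choice of $\delta$ and $\gamma$, the three bounds sum to less than $1$. Fix an outcome satisfying (a), (b), and (c).

\smallskip
\emph{Using uniform density.}
By Ramsey's theorem there is an $I\in[M]^{(m)}$ such that either $h_e\ge d+2\eps$ for all $e\in I^{(3)}$, or $h_e<d+2\eps$ for all $e\in I^{(3)}$. In the first case, (a) and (b) show that the restriction of $\cA$ to $I$ is as required. To exclude the second case, put
\[
\omega=\frac{\delta n}{Tm}\sum_{i\in I}\frac{\one_{V_i}}{|V_i|}.
\]
The values of $\omega$ sum to $\delta n/T$, and by (c) they lie in $[0,1]$. Form $U\subseteq V$ by including each vertex $v$ independently with probability $\omega(v)$. Taking expectations in the density condition for $U$ gives
\[
\sum_{u,v,w\in V}h(u,v,w)\,\omega(u)\omega(v)\omega(w)\ge(d+3\eps)(\delta n/T)^3-3n^2-6\eta n^3,
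\]
where $3n^2$ accounts for triples with a repeated entry. Dividing by $(\delta n/T)^3$, we obtain
\[
\frac1{m^3}\sum_{i,j,k\in I}h_{ijk}\ge d+3\eps-\Bigl(\frac3n+6\eta\Bigr)\Bigl(\frac T\delta\Bigr)^3\ge d+\frac52\eps .
\]
In the second case, however, the left side is at most $d+2\eps+3/m<d+\frac52\eps$.
\end{proof}

\end{document}
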